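\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\FF}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Maximal $\{K_4,K_{3,3}\}$-Matroids via Vertex Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the matroids on the edges of $K_n$ in which all copies of $K_4$ and $K_{3,3}$ are circuits. A theorem of Jackson and Tanigawa gives three conditions equivalent to the existence of a unique maximal such matroid. We give an elementary proof for each fixed $n$. Its main step counts rank along one ordering of the vertices and along the reverse ordering.
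\end{abstract}

\section{Introduction}
\subsection{Unique maximality and submodularity}
Fix $n\geq 6$, write $K_n=(V,E)$, and let $\cX$ consist of the edge sets of all copies of $K_4$ and $K_{3,3}$ in $K_n$. An \emph{$\cX$-matroid} is a matroid on $E$ having all members of $\cX$ among its circuits. Matroids are compared in the \emph{weak order}: $\cM\preceq\cN$ means $r_\cM\leq r_\cN$. Since the poset is finite, a unique maximal $\cX$-matroid lies above all the others.

A possibly empty sequence $(X_1,\dots,X_t)$ in $\cX$ is \emph{proper} if each term has an edge which lies in no earlier term. For $S\subseteq E$ put
\[
\val(S)=\min\{|S\cup X_1\cup\dots\cup X_t|-t : (X_1,\dots,X_t)\text{ is proper}\}.
\]

Let $G$ be a subgraph of $K_n-v$, possibly with isolated vertices. A \emph{0-extension} joins $v$ to two vertices of $G$. A \emph{diamond split} of a vertex $z$ joins $v$ to two neighbours $a,b$ of $z$, and replaces $zu$ by $vu$ for all $u$ in some set of further neighbours of $z$. A matroid has the \emph{0-extension property}, or the \emph{diamond splitting property}, if the corresponding operation always preserves independence. A set is \emph{cyclic} if it is a union of circuits. The \emph{$\cX$-covering property} asks that each cyclic flat be a union of members of $\cX$.

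Let $\cM_j$ be the matroid with rank function $\min\{r_\cM,j\}$. An \emph{erection} of a matroid $\cN$ of rank $j$ is a matroid $\cM$ of rank at most $j+1$ with $\cM_j=\cN$. Crapo~\cite{C} showed that $\cN$ has a greatest erection, its \emph{free erection}. Taking free erections until nothing changes produces the \emph{free elevation} of $\cN$. Let $\cU_\cX$ be maximal among the $\cX$-matroids of rank at most nine.\footnote{The proof in \cite{JT} uses $\cU_\cX$ in this role, but calls $\cX$ 6-uniform and has six in place of nine. As $K_{3,3}$ has nine edges, no $\cX$-matroid has rank six, and nine is the value required by \cite[Lemma 2.3]{JT}. Our proof works for any choice of $\cU_\cX$.}

\begin{theorem}[Jackson and Tanigawa {\cite[Theorem 6.9]{JT}}]\label{thm:main}
These four conditions are equivalent.
\begin{enumerate}
\item[(a)] The poset of $\cX$-matroids has exactly one maximal element.
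\item[(b)] Both 0-extensions and diamond splits preserve independence in the free elevation of $\cU_\cX$.
\item[(c)] Some $\cX$-matroid has the 0-extension, diamond splitting and $\cX$-covering properties.
\item[(d)] The function $\val$ is submodular.
\end{enumerate}
\end{theorem}

\subsection{Earlier work and the present proof}
Jackson and Tanigawa conjectured that Kalai's 2-hyperconnectivity matroid $\cH$ \cite{K} is the unique maximal $\cX$-matroid. Bulavka and Tancer~\cite{BT} refuted the analogous conjecture in higher dimensions, and Tyomkyn~\cite{T} then showed that $\cH$ is not maximal when $n=17$. These results do not decide whether (a) holds, and neither do we.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{JT}. It follows Clinch, Jackson and Tanigawa~\cite{CJT} in looking for a vertex whose deletion lowers the rank by exactly two. We keep this plan, and Lemma~\ref{lem:split} below is essentially the use made of such a vertex in \cite{JT}. The proof becomes simpler in two places.
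\begin{itemize}
\item In \cite{JT} the vertex is found by reducing to connected flats, proving that circuits are 2-connected, and applying a degree-sum inequality from \cite{CJT}. One count replaces all three steps (Lemma~\ref{lem:low}).
\item The maximality and covering theorems for free elevations, imported from \cite{CJT}, are replaced by one application of the rank axioms (Lemma~\ref{lem:pair}). No structure theory of erections is needed.
\end{itemize}

We also supply a missing step. The proof in \cite{JT} infers that a unique maximal $\cX$-matroid has the diamond splitting property because $\cH$ has it. This property does not in general pass upwards in the weak order. For example, turn an edge $zu$ of $\cH$ into a coloop. A $K_4$ through $zu$ is then independent, but moving $zu$ to a new vertex by a diamond split creates a dependent $K_4$. Section~\ref{sec:clusters} serves only to justify this step. If the step is granted, that section can be omitted.

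Summing rank increments along vertex orderings is familiar from the method of rank contributions, see \cite{JJV}. The function $\delta$ in Section~\ref{sec:clusters} is modelled on Hrushovski's predimension~\cite{H}. The linear algebra in Lemma~\ref{lem:thin} amounts to a case of Whiteley's picture lifting theorem~\cite{W}. We prove it directly, by the device from rigidity theory of differentiating a generic solution and pairing it with a stress. Apart from basic matroid theory and Crapo's result above, we quote only a classical ordering lemma for 2-connected graphs~\cite{LEC}.

\medskip

Our notation is as follows. Edge sets are identified with the graphs they form. We write $V(S)$ for the vertices of $S$, $d_S(v)$ for the degree of $v$ in $S$, and $S-v$ for the edges of $S$ which avoid $v$. The rank, closure and nullity in a matroid $\cM$ are $r$, $\cl$ and $\nu(S)=|S|-r(S)$. Finally, $y^+=\max\{y,0\}$.

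\section{Weak Saturation and Hyperconnectivity}
This section collects standard facts, with proofs. Starting from $I\subseteq E$, repeatedly add an edge whenever it is the only missing edge of a member of $\cX$. The final set $\gen I$ is the set \emph{generated} by $I$.

\begin{lemma}\label{lem:val}
For all $S\subseteq E$ we have $\val(S)=\min\{|I|:S\subseteq\gen I\}$.
\end{lemma}
\begin{proof}
Given a proper sequence $(X_1,\dots,X_t)$, pick $e_i\in X_i$ outside the earlier terms. Deleting $e_1,\dots,e_t$ from $S\cup\bigcup_i X_i$ leaves a set from which these edges can be generated in order. Conversely, the members of $\cX$ used in generating $\gen I$ form a proper sequence of length $|\gen I|-|I|$ inside $\gen I$.
\end{proof}

Thus $\val(\emptyset)=0$, adding an edge raises $\val$ by zero or one, and $\val(\gen S)=\val(S)$. In any $\cX$-matroid we have $\gen I\subseteq\cl(I)$, and hence $r\leq\val$.

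Let $L,W\subseteq V$ have at least two vertices each, and let $K(L;W)$ be the set of edges $uw$ with $u\in L$ and $w\in W$. It is a \emph{clique} if $L=W$, a \emph{biclique} if $L\cap W=\emptyset$, and \emph{complete} in either case. Put $\rho(K)=2|V(K)|-3$ for a clique $K$ and $\rho(K)=2|V(K)|-4$ for a biclique. A clique is generated by its edges at two vertices, and a biclique by its edges at two vertices from each side. So
\begin{equation}\label{eq:rho}
\val(K)\leq\rho(K).
\end{equation}

We use the 0-extension property in the equivalent form
\begin{equation}\label{eq:zero}
r(S)\geq r(S-v)+\min\{2,d_S(v)\}\qquad(S\subseteq E,\ v\in V).
\end{equation}
It implies that every vertex of a cyclic set has degree at least three.

Let $\FF=\mathbb Q(x_u:u\in V)$, where the $x_u$ are indeterminates. A \emph{motion} of $S$ assigns an affine function $m_u:\FF\to\FF$ to each $u\in V(S)$, so that $m_u(x_w)=m_w(x_u)$ for all $uw\in S$. Each edge imposes one linear equation, and $\cH$ is the matroid of these equations.

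\begin{lemma}[see \cite{K,KNN}]\label{lem:H}
The matroid $\cH$ is an $\cX$-matroid with the 0-extension property. If $K=K(L;W)$ is complete, then $r_\cH(K)=\rho(K)$, and the motions of $K$ are given by
\begin{equation}\label{eq:Q}
m_u=Q(x_u,\cdot)\quad(u\in L),\qquad m_w=Q(\cdot,x_w)\quad(w\in W),
\end{equation}
where $Q$ is affine in each of its two arguments, and symmetric if $L=W$.
\end{lemma}
\begin{proof}
The equations of two edges at $v$ are independent in the coefficients of $m_v$, which gives (\ref{eq:zero}). Deleting the vertices of $K$ one at a time, down to an edge or a 4-cycle, now gives $r_\cH(K)\geq\rho(K)$. The motions (\ref{eq:Q}) form a space of dimension $2|V(K)|-\rho(K)$, so equality holds and there are no other motions. In particular $K_4$ and $K_{3,3}$ are dependent. They are circuits, since their nonempty proper subgraphs have minimum degree at most two.
\end{proof}

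Now let $\cM$ be any $\cX$-matroid with $\cM\succeq\cH$. By (\ref{eq:rho}) we have $r=\rho$ on complete sets. Adding any two edges at $v$ to the clique $E-v$ therefore raises its rank by two, as it does in $\cH$. By submodularity,
\begin{equation}\label{eq:above}
\text{every $\cX$-matroid $\cM\succeq\cH$ has the 0-extension property.}
\end{equation}

\section{Low Vertices and Critical Sets}
Throughout this section $\cM$ is an $\cX$-matroid with the 0-extension property.

\subsection{Counting in both directions}
Call a vertex $v$ of a cyclic set $S$ \emph{low} if $r(S-v)=r(S)-2$. We use the following fact from \cite{LEC}: the vertices of a 2-connected graph can be ordered so that each, except the first and the last, has both an earlier and a later neighbour.

\begin{lemma}\label{lem:low}
Every nonempty cyclic set $S$ has at least two low vertices.
\end{lemma}
\begin{proof}
Let $T$ be an end-block of the graph $S$, with $m$ vertices. Since $S$ has minimum degree at least three, $T$ is 2-connected. With at most one exception, each vertex of $T$ has all its $S$-edges in $T$. Order $V(T)$ as above, and let $D_v^-$ and $D_v^+$ be the sets of edges of $T$ from $v$ to earlier and to later vertices.

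For a set $D$ of edges at $v$, put $c_v(D)=r((S-v)\cup D)-r(S-v)$. Then $c_v(D)\geq\min\{2,|D|\}$ by (\ref{eq:zero}). Build $T$ vertex by vertex, once forwards and once backwards. Submodularity and (\ref{eq:rho}) give
\[
\sum_{v\in V(T)}\bigl(c_v(D_v^-)+c_v(D_v^+)\bigr)\leq 2r(T)\leq 4m-6 .
\]
The exceptional vertex contributes at least $2$. Consider any other vertex $v$, and put $c=r(S)-r(S-v)$. Thus $c=2$ if $v$ is low, and $c\geq3$ otherwise. If $v$ is first or last, it contributes $c$. If one of $D_v^-,D_v^+$ is a single edge $e$, it contributes $c+1$, because $r(S-e)=r(S)$. In the remaining case it contributes at least $4$.

So the sum falls short of $4m$ by at most two for the exceptional vertex, one for each end of the ordering, and one for each low vertex. The shortfall is at least six, so at least two vertices are low.
\end{proof}

\subsection{Counterexamples of least rank}
Suppose in this subsection that $r\neq\val$. Let $k$ be the least rank of a set $S$ with $r(S)<\val(S)$, and call such sets of rank $k$ \emph{critical}. Then
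\begin{equation}\label{eq:agree}
\min\{r,k\}=\min\{\val,k\},
\end{equation}
and the closure of a critical set is critical. A \emph{cluster} of a flat $F$ is a maximal set among the complete sets $K(L;W)\subseteq F$ with $|L|,|W|\geq3$.

\begin{lemma}\label{lem:critical}
Let $S$ be critical and $F=\cl(S)$. Then:
\begin{enumerate}
\item[(i)] $S$ is nonempty and cyclic;
\item[(ii)] no cluster of $F$ contains all the edges of $S$ at a vertex $v\in V(S)$;
\item[(iii)] $k\geq8$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Clearly $S\neq\emptyset$. If $r(S-e)<k$, then $\val(S)\leq\val(S-e)+1=k$ by (\ref{eq:agree}), a contradiction.

(ii) Such a cluster $K$ is generated by $K-v$ and two edges at $v$. Since $r(F-v)\leq k-2$ by (\ref{eq:zero}), we would have $\val(S)\leq\val(F-v)+2\leq k$.

(iii) Let $m=|V(S)|\geq4$, and let $v$ have minimum degree in $S$, so that $|S-v|\geq3(m-2)/2$. Circuits have minimum degree at least three, so the only ones with at most six edges are the copies of $K_4$. If $m\leq5$, this gives $r(S-v)\geq2m-5$, and then $r(S)\geq2m-3\geq\val(S)$. Hence $m\geq6$. Now $S-v$ has at least five vertices and six edges, so it contains six edges which do not form a $K_4$. Thus $k\geq6+2$.
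\end{proof}

\begin{lemma}\label{lem:split}
If $\cM$ has the diamond splitting property, then no critical set is a union of members of $\cX$.
\end{lemma}
\begin{proof}
Suppose $S$ is such a set. Let $v$ be a low vertex of $S$, let $F=\cl(S)$, and let $N$ be the neighbourhood of $v$ in $F$. Then $r(F-v)=k-2$.

We claim that if $z\neq v$ is adjacent in $F$ to two vertices $a,b\in N$, then it is adjacent to every $u\in N-z$. Indeed, take a base $B$ of $F-v$ containing $za$ and $zb$. If $zu\notin F$, then $B+zu$ is independent, and so is its diamond split $B+va+vb+vu$. But this is a subset of $F$ with $k+1$ edges.

Suppose $F$ contains a $K_4$ on $\{v,a,b,c\}$. The claim shows that $a$ and $b$ are adjacent to all other vertices of $N$. The edges at $a$ and $b$ then generate the clique on $N+v$, which therefore lies in $F$.

If $F$ has no $K_4$ through $v$, then it contains a biclique $K(\{a,b,c\};\{v,z,z'\})$. Here $z\notin N$, since otherwise $F$ would contain five, and hence all six, edges on $\{v,z,a,b\}$. Likewise $z'\notin N$. By the claim, $F$ contains the biclique $K(N;\{v,z,z'\})$.

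Both outcomes contradict Lemma~\ref{lem:critical}(ii).
\end{proof}

Applying Lemma~\ref{lem:critical}(iii) to $\cH$ shows that $\min\{r_\cH,8\}=\min\{\val,8\}$, which is trivial if $r_\cH=\val$. So every $\cX$-matroid of rank at most eight lies strictly below the $\cX$-matroid $\cH_9$. It follows that $\cU_\cX$ has rank nine, and hence that its free elevation is an $\cX$-matroid.

\begin{lemma}\label{lem:pair}
Suppose $\cM$ is the unique maximal $\cX$-matroid or the free elevation of $\cU_\cX$. Then there are sets $A=\gen I$ and $B=\gen J$ with $|I|=|J|=r(A\cap B)=k$ such that $A\cup B$ is critical. Moreover, $A\cup B$ is a union of members of $\cX$.
\end{lemma}
\begin{proof}
Suppose that $f=\min\{\val,k+1\}$ is the rank function of a matroid $\cN$. Then $\cN\succ\cM_{k+1}$, and $\cN$ is an $\cX$-matroid because $k\geq8$. This is impossible if $\cM$ is the unique maximal $\cX$-matroid, since $f>r$ on critical sets. So let $\cM$ be the free elevation. If $k=8$, we contradict the maximality of $\cM_9=\cU_\cX$. If $k\geq9$, then (\ref{eq:agree}) makes $\cN$ an erection of $\cM_k$ strictly above its free erection $\cM_{k+1}$, again a contradiction.

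Hence $f$ violates the local form of the rank axioms: there are a set $C$ and edges $e,e'$ with
\[
f(C)=f(C+e)=f(C+e')<f(C+e+e').
\]
The common value $j$ is at most $k$, so $r=\val=j$ on the first three sets. Then $r(C+e+e')=j<\val(C+e+e')$, which forces $j=k$. By Lemma~\ref{lem:val} we may choose $A=\gen I\supseteq C+e$ and $B=\gen J\supseteq C+e'$ with $|I|=|J|=k$. Both lie in $\cl(C)$, and the first assertion follows.

Suppose an edge $g$, say in $A$, lies in no member of $\cX$ inside $A\cup B$. Then $g\in I$ and $A-g\subseteq\gen{I-g}$, so $r(A-g)<k$. As $r(A\cap B)=k$, we get $g\in B$, and in the same way $r(B-g)<k$. Since $r((A\cap B)-g)\geq k-1$, submodularity gives $r((A\cup B)-g)<k$. This contradicts Lemma~\ref{lem:critical}(i).
\end{proof}

\section{Clusters}\label{sec:clusters}
In this section $\cM$ is an $\cX$-matroid with $\cM\succeq\cH$. It has the 0-extension property by (\ref{eq:above}).

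\subsection{A count at one vertex}
The clusters through a vertex cannot overlap much.

\begin{lemma}\label{lem:thin}
Let $\cK$ be the family of clusters of a flat $F$, and let $D$ be a set of edges of $K_n$ at a vertex $v$. If at least two clusters each contain three or more edges of $D$, then $\sum_{K\in\cK}(|D\cap K|-2)^+\leq|D|-3$.
\end{lemma}
\begin{proof}
Write each cluster through $v$ as $K=K(L_K;W_K)$ with $v\in W_K$, and let $N_K=L_K-v$ be the neighbourhood of $v$ in $K$. We show by induction on $|\cJ|$ that each family $\cJ$ of two or more such clusters satisfies
\begin{equation}\label{eq:lines}
\sum_{K\in\cJ}(|N_K|-2)\leq|N|-3,\qquad\text{where }N=\bigcup_{K\in\cJ}N_K .
\end{equation}
The lemma follows on taking $\cJ=\{K:|D\cap K|\geq3\}$ and discarding each $u\in N$ with $vu\notin D$. Each discard lowers the right side by one and the left side by at least one.

Let $Y$, $L$ and $W$ be the unions over $\cJ$ of the sets $K$, $L_K$ and $W_K$. Let $K^*$ be $K(L;W)$ if $L\cap W=\emptyset$, and the clique on $L\cup W$ otherwise. Then $Y\subseteq F\cap K^*$, while $K^*\not\subseteq F$ by the maximality of clusters. Hence
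\[
r_\cH(Y)\leq r(Y)<r(K^*)=r_\cH(K^*),
\]
and some motion $m$ of $Y$ is not a motion of $K^*$.

On each $K\in\cJ$ this motion has the form (\ref{eq:Q}) for some $Q_K$. If all the $Q_K$ were equal to $Q$, then $m$ would be a motion of $K^*$: note that a vertex $u\in L\cap W$ gives $Q(x_u,\cdot)=Q(\cdot,x_u)$, which forces $Q$ to be symmetric. We can therefore choose $\tau\in\FF$ so that the affine functions $Q_K(\cdot,\tau)$ are not all equal.

List the distinct ones as $s\mapsto a_is+b_i$, let $\cJ_i\subsetneq\cJ$ be the corresponding classes, and put $N_i=\bigcup_{K\in\cJ_i}N_K$. With $h_u=m_u(\tau)$ we have
\begin{equation}\label{eq:h}
h_u=a_ix_u+b_i\qquad(u\in N_i).
\end{equation}
Let $\Lambda_i\subseteq\FF^N$ consist of the vectors supported on $N_i$ and orthogonal to $\mathbf 1$ and $x=(x_u)_{u\in N}$. By induction, or trivially if $|\cJ_i|=1$,
\[
\sum_{K\in\cJ_i}(|N_K|-2)\leq|N_i|-2=\dim\Lambda_i .
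\]
Each $\Lambda_i$ is orthogonal to $\mathbf 1$, $x$ and $h$. These three vectors are linearly independent, because the functions in (\ref{eq:h}) are distinct and $|N_i|\geq2$. So (\ref{eq:lines}) follows once we show that the sum of the $\Lambda_i$ is direct.

Suppose $\sum_i\omega^i=0$ with $\omega^i\in\Lambda_i$. For $w\in N$, differentiate (\ref{eq:h}) with respect to $x_w$ and pair the result with $\omega^i$. The derivatives of $a_i$ and $b_i$ drop out, leaving
\[
\sum_{u\in N}\omega^i_u\,\frac{\partial h_u}{\partial x_w}=a_i\omega^i_w .
\]
Summing over $i$ gives $\sum_ia_i\omega^i=0$. Since $a_i\omega^i\in\Lambda_i$, we can iterate to get $\sum_iP(a_i)\omega^i=0$ for every polynomial $P$ over $\FF$. Hence $\sum_{i:a_i=a}\omega^i=0$ for each $a\in\FF$. Sets $N_i$ with the same $a_i$ are disjoint by (\ref{eq:h}), so every $\omega^i$ is zero.
\end{proof}

Call an indexed family $\cK$ of edge sets \emph{thin at $v$} if $\sum_{K\in\cK}(|D\cap K|-2)^+\leq|D|-2$ for every set $D$ of at least two edges at $v$. This inequality is automatic when at most one term is positive. By Lemma~\ref{lem:thin}, the clusters of a flat are therefore thin at every vertex.

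\subsection{A submodular upper bound}
For an indexed family $\cK$ of edge sets, define
\[
\delta_\cK(S)=|S|-\sum_{K\in\cK}\nu(S\cap K).
\]
This function is submodular, because $\nu$ is supermodular. If $D$ is the set of edges of $S$ at $v$, then applying (\ref{eq:zero}) to each $S\cap K$ gives
\begin{equation}\label{eq:drop}
\delta_\cK(S)-\delta_\cK(S-v)\geq|D|-\sum_{K\in\cK}(|D\cap K|-2)^+ .
\end{equation}
If $\cK$ is the family of clusters of a flat containing $I$, then
\begin{equation}\label{eq:gen}
\delta_\cK(\gen I)\leq\delta_\cK(I)\leq|I|,
\end{equation}
since each generated edge completes a circuit inside some cluster.

\begin{lemma}\label{lem:delta}
If $\cK$ is thin at all but at most one vertex, then $r\leq\delta_\cK$.
\end{lemma}
\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Deleting a coloop of $S$ lowers both $r$ and $\delta_\cK$ by one. If $S$ has no coloop, Lemma~\ref{lem:low} provides a low vertex at which $\cK$ is thin. Deleting it lowers $r$ by two, and lowers $\delta_\cK$ by at least two by (\ref{eq:drop}).
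\end{proof}

The exceptional vertex is allowed for the sake of the next proof.

\begin{lemma}\label{lem:diamond}
If $r=\val$, then $\cM$ has the diamond splitting property.
\end{lemma}
\begin{proof}
Let $G'$ arise from an independent graph $G$ by a diamond split of $z$, with new vertex $v$. Let $F=\cl(G')$ have clusters $\cK$. As $r=\val$, we have $F=\gen I$ with $|I|=r(F)$, and so $\delta_\cK(F)\leq r(F)$ by (\ref{eq:gen}).

Let $\pi S$ be obtained from $S$ by deleting $vz$ and replacing every other edge $vu$ by $zu$. Then $t(S)=|S|-|\pi S|$ counts the edges $vu\in S$ with $u=z$ or $zu\in S$. Let $D$ be the set of these edges when $S=F$. We have $|D|\geq2$, and $t(K)\leq|D\cap K|$ for each cluster $K$.

We claim that $r(\pi K)\leq r(K)-\min\{2,t(K)\}$. If $K$ misses $v$ or $z$, then $\pi K$ is isomorphic to $K$ and $t(K)=0$. If $K$ is a biclique with $v,z$ on opposite sides, then $t(K)=1$ and $r(\pi K)\leq2(|V(K)|-1)-3=r(K)-1$. Otherwise $\pi K$ is a complete set of the same kind as $K$ with one vertex fewer, so $r(\pi K)=r(K)-2$. The claim follows, and gives
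\[
\nu(\pi K)\geq\nu(K)-(|D\cap K|-2)^+ .
\]

The family $(\pi K)_{K\in\cK}$ is thin at each $u\neq z$. This is trivial for $u=v$. For $u\neq v$, any set $D'$ of edges at $u$ satisfies $|D'\cap\pi K|\leq|(D'+uv)\cap K|$. When two or more terms of the sum for $D'$ are positive, Lemma~\ref{lem:thin} applied to $D'+uv$ bounds that sum by $|D'|-2$, as required.

Lemma~\ref{lem:delta}, followed by the thinness of $\cK$ at $v$, now yields
\[
r(\pi F)\leq|F|-|D|-\sum_{K\in\cK}\nu(\pi K)
\leq\delta_\cK(F)-|D|+\sum_{K\in\cK}(|D\cap K|-2)^+\leq r(F)-2 .
\]
Since $G\subseteq\pi F$, we get $|G'|=|G|+2\leq r(F)=r(G')$, so $G'$ is independent.
\end{proof}

\section{Proof of the Equivalence}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
To obtain (d) from any of the other conditions, let $\cM$ be the matroid named in that condition. It is an $\cX$-matroid with the 0-extension property; in case (a) this holds by (\ref{eq:above}), as $\cM\succeq\cH$. It suffices to prove $r=\val$, so in the first three implications we suppose that critical sets exist.

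\smallskip\noindent
(c) $\Rightarrow$ (d): The closure of a critical set is a critical cyclic flat. By the covering property it is a union of members of $\cX$, contrary to Lemma~\ref{lem:split}.

\smallskip\noindent
(b) $\Rightarrow$ (d): The set $A\cup B$ of Lemma~\ref{lem:pair} contradicts Lemma~\ref{lem:split}.

\smallskip\noindent
(a) $\Rightarrow$ (d): Take $S=A\cup B$ from Lemma~\ref{lem:pair}, and let $\cK$ be the family of clusters of $\cl(S)$. Submodularity, (\ref{eq:gen}) and Lemma~\ref{lem:delta} give
\[
\delta_\cK(S)\leq\delta_\cK(A)+\delta_\cK(B)-\delta_\cK(A\cap B)\leq k+k-k=k .
\]
Let $v$ be a low vertex of $S$, and let $D$ be the set of edges of $S$ at $v$. We have $\delta_\cK(S-v)\geq r(S-v)=k-2$, so (\ref{eq:drop}) gives
\[
\sum_{K\in\cK}(|D\cap K|-2)^+\geq|D|-2\geq1 .
\]
By Lemma~\ref{lem:thin} exactly one term is positive. The corresponding cluster contains $D$, contrary to Lemma~\ref{lem:critical}(ii).

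\smallskip\noindent
(d) $\Rightarrow$ (a), (b), (c): Now $\val$ is the rank function of a matroid $\cM$. It is an $\cX$-matroid, since $\val\geq r_\cH$ and $\val(X)<|X|$ for $X\in\cX$. It lies above every $\cX$-matroid, which proves (a). By (\ref{eq:above}) and Lemma~\ref{lem:diamond}, it has the 0-extension and diamond splitting properties.

The maximality of $\cU_\cX$ gives $\cU_\cX=\cM_9$. For $j\geq9$, each erection of $\cM_j$ is an $\cX$-matroid of rank at most $j+1$, and so lies below $\cM_{j+1}$. Thus $\cM$ is the free elevation of $\cU_\cX$, which proves (b).

Finally, write a flat $F$ as $\gen I$ with $|I|=r(F)$. If $e\in F$ lies in no member of $\cX$ inside $F$, then $e\in I$ and $F-e\subseteq\gen{I-e}$, so $F$ is not cyclic. Hence $\cM$ has the $\cX$-covering property, which proves (c).
\end{proof}

\end{document}
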